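\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\SO}{SO}

\title{Polynomial bounds for Birch's theorem by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lampert, Snowden and Ziegler showed that $s$ forms of bounded odd degree over a
number field have a common nontrivial zero once the number of variables exceeds
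a polynomial in $s$, and that the same polynomial bounds the codimension of the
Zariski closure of the rational zeros. We give a short proof of this theorem,
with constants independent of the field, and of its counterpart for Brauer
fields. The proof uses neither strength nor regularization. It is an induction
on the degree for a stronger statement: on a suitable rational subspace, forms
of arbitrary degrees become polynomials in a sum of squares.
\end{abstract}

\maketitle

\section{Introduction}

Consider forms $f_1,\ldots,f_s\in K[x_1,\ldots,x_n]$ of positive degrees at most
$d$, and let $Z\subset\A^n$ be their zero locus. By a \emph{solution} of the
system we mean a nonzero point of $Z(K)$. Birch's theorem \cite{Birch-odd} says
that if $K$ is a number field and all the degrees are odd, then a solution
exists for every $n$ from some threshold $N(d,s)$ on.

For cubic forms over $\Q$, Schmidt \cite{Schmidt} obtained $N(3,s)\le(10s)^5$.
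The exponent was lowered to $4$ by Dietmann \cite{Dietmann}, and recently to $2$
by Dietmann and Wooley \cite{DW}. In general degree the explicit bounds were
long of recursive type \cite{Wooley-explicit}, until Lampert, Snowden and
Ziegler proved the following \cite[Theorem 1.1]{LSZ}.

\begin{theorem}\label{thm:num}
There are $A,B$, depending only on $d$, such that if $K$ is a number field and
$f_1,\ldots,f_s$ have odd degrees, then $\codim_{\A^n}\overline{Z(K)}<As^B$. In
particular, $N(d,s)\le As^B$.
\end{theorem}

Here the bar denotes Zariski closure. They also treated forms of arbitrary
degrees over the following fields \cite[Theorem 1.3]{LSZ}.

\begin{definition}
Let $\phi_k$ be the least $\phi$ such that every diagonal form of degree $k$ in
$\phi$ variables over $K$ has a solution. If $\phi_k$ is finite for all $k$,
then $K$ is a \emph{Brauer field}.
\end{definition}

\begin{theorem}\label{thm:Brauer}
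There are $A,B$, depending only on $d$, such that if $K$ is an infinite Brauer
field (for instance, one of characteristic zero), then
\[
\codim_{\A^n}\overline{Z(K)}\le A(s+\phi_2+\ldots+\phi_d)^B.
\]
If $K$ is a totally imaginary number field, the right side is at most $A's^B$,
with $A'$ depending only on $d$.
\end{theorem}

Our purpose is to give short proofs of these two theorems. The argument of
\cite{LSZ} replaces the system by a tower of forms of high relative strength,
compares relative strength over $K$ and over $\overline K$, and shows that
strong towers have dense rational points. It builds on the results of
\cite{KLP,L-small,L-density}. We need none of this. Slicing by a linear subspace
reduces both theorems to the existence of a single solution. Over Brauer fields
this is a theorem of Leep and Schmidt \cite{LS}, whose brief proof we include.
Over number fields we strengthen the statement so that it covers even degrees
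too, which makes a direct induction on $d$ possible.

Write $|t|^2=t_1^2+\ldots+t_m^2$ for $t\in K^m$, and call a form on $K^m$
\emph{round} if it is a polynomial in $|t|^2$. A round form of even degree $e$
is thus $c|t|^e$ with $c\in K$, and a round form of odd degree is zero.
Throughout, $\poly(a,b,\ldots)$ stands for a suitable positive integer which is
a function of $d,a,b,\ldots$ alone and is at most $A(a+b+\ldots)^B$, with $A,B$
depending only on $d$.

\begin{theorem}\label{thm:round}
Let $K$ be a number field, $m\ge2$ and $n\ge\poly(s,m)$. For any forms
$f_1,\ldots,f_s$ of degrees at most $d$ on $K^n$, there is an injective linear
map $\iota:K^m\to K^n$ such that every $f_i\circ\iota$ is round.
\end{theorem}

To prove this we split the variables into blocks. The terms which mix several
blocks have degree less than $d$ in each block, and the inductive hypothesis
takes care of them. The remaining terms are handled by the next result.

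\begin{theorem}\label{thm:average}
Let $K$ be a number field, $d,m\ge2$ and $\ell\ge\poly(s,m)$. Let each of
$q_1,\ldots,q_\ell$ be an $s$-tuple of forms of degree $d$ on $K^m$. Then there
are $g_1,\ldots,g_\ell\in\SO_m(K)$ and $a_1,\ldots,a_\ell\in K$, not all zero,
such that $\sum_j q_j(a_jg_jt)$ is an $s$-tuple of round forms.
\end{theorem}

The analogue of theorem \ref{thm:round} over $\R$ is the Gromov--Milman
conjecture \cite{Milman}. Dol'nikov and Karasev \cite{DK} proved it, without an
explicit bound, by combining a Borsuk--Ulam theorem with the averaging method of
\cite{Milman}. From these papers we borrow the idea of summing over
similarities, and the observation that terms depending only on the norms of the
blocks then become round. In \cite{DK} topology is used to make the tuples $q_j$
equal. We allow them to differ, and apply B\'ar\'any's colourful
Carath\'eodory theorem \cite{Barany} to their orbits, as in Sarkaria's proof of
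Tverberg's theorem \cite{Sarkaria}. Removing mixed terms by successive choices
of subspaces goes back to Brauer \cite{Brauer} and Birch \cite{Birch-odd}.

Apart from textbook facts we quote two results, both also used in \cite{LSZ}.
They are Birch's bound for one diagonal $p$-adic equation and Skinner's Hasse
principle, which we need only for diagonal systems. The results on towers
\cite[Theorems 1.4 and 1.5]{LSZ} are bypassed, and we do not reprove them.

Section \ref{sec:deduction} derives theorems \ref{thm:num} and \ref{thm:Brauer}.
Section \ref{sec:prelim} contains lemmas on diagonal systems and convexity, and
the last two sections prove theorems \ref{thm:average} and \ref{thm:round}.

\section{Deduction of theorems \ref{thm:num} and \ref{thm:Brauer}}
\label{sec:deduction}

A bound on the number of variables automatically gives a bound on the
codimension.

\begin{lemma}\label{lem:slice}
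Let $K$ be infinite. If every $N$-dimensional subspace of $K^n$ contains a
nonzero point of $Z(K)$, then $\codim_{\A^n}\overline{Z(K)}<N$.
\end{lemma}

\begin{proof}
Put $Y=\overline{Z(K)}$. For each component of $Y$ of positive dimension, the
linear forms over $K$ which vanish on it make up a proper subspace. As $K$ is
infinite, some linear form lies in none of these subspaces. If $\dim Y>0$,
intersecting with its kernel lowers the dimension. Repeating this, we find a
subspace $W\subset K^n$ with $\dim W\ge n-\dim Y$ and $W\cap Y$ finite. A nonzero
$x\in W\cap Z(K)$ would give an infinite subset $Kx$ of $W\cap Y$. Hence there
is no such $x$, and $\dim W<N$.
\end{proof}

The next proposition and its proof are due to Leep and Schmidt \cite{LS}. See
\cite{Wooley-local} for sharper bounds.

\begin{proposition}\label{prop:LS}
Over a Brauer field, any $s$ forms of degrees at most $d$ in
$n\ge\poly(s,\phi_2,\ldots,\phi_d)$ variables have a solution.
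\end{proposition}

\begin{proof}
We use induction on $d$. For $d=1$ it suffices that $n>s$. Let $d\ge2$, put
$\phi=\phi_d$ and fix $n$. For $0\le r\le T$, say that a system on $K^n$ has
\emph{type} $(r,T)$ if it consists of at most $r$ forms of degree $d$ and at
most $T^{d+1-j}$ forms of degree $j$ for each $j<d$. We claim that if $r\ge1$
and all systems of type $(r-1,T+\phi)$ have solutions, then so do all systems of
type $(r,T)$.

Take a system of type $(r,T)$. We may assume that it contains a form $f$ of
degree $d$. It is enough to find independent vectors $w_1,\ldots,w_\phi$ such
that $f(\sum t_iw_i)=\sum f(w_i)t_i^d$ and the other forms vanish identically on
their span, since this diagonal form has a solution. Suppose that
$w_1,\ldots,w_k$ have been found, with $0\le k<\phi$. For each form $h$ of the
system, expand $h(t_1w_1+\ldots+t_kw_k+x)$ as a polynomial in $t$. We ask that
$x=w_{k+1}$ annihilate all the coefficients of positive degree in $x$, except
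for $f(x)$. We also impose $k$ linear equations defining a complement to the
span of $w_1,\ldots,w_k$. There are at most $r-1$ equations of degree $d$, and
the number of degree $j<d$ is at most
\[
\phi+\sum_{i=j}^d T^{d+1-i}\phi^{i-j}\le\phi+T(T+\phi)^{d-j}
\le(T+\phi)^{d+1-j}.
\]
These equations have type $(r-1,T+\phi)$, so they have a solution $w_{k+1}$.
This proves the claim.

The original system has type $(s,s)$. Using the claim $s$ times reduces the
problem to systems of type $(0,s+s\phi)$. These consist of at most
$d(s+s\phi)^d$ forms of degrees at most $d-1$, and the inductive hypothesis
applies.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:num} and \ref{thm:Brauer}]
In the setting of theorem \ref{thm:num}, theorem \ref{thm:round} with $m=2$
shows that every subspace of dimension $\poly(s)$ contains a plane on which the
$f_i$ are round. Their degrees being odd, they vanish on this plane. Now apply
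lemma \ref{lem:slice}. The bound in theorem \ref{thm:Brauer} follows in the same
way from proposition \ref{prop:LS} and lemma \ref{lem:slice}. Its last assertion
follows from corollary \ref{cor:imaginary} below.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on $K$ is a number field. For a place $v$ and a $K$-vector space $U$ we
write $U_v=U\otimes_KK_v$. A family of vectors \emph{positively spans} a real
vector space if every vector is a nonnegative linear combination of its members.
In finite dimension this holds exactly when no nonzero linear functional is
nonnegative on the whole family. For finite families it is therefore an open
condition, by compactness of the unit sphere of functionals.

\subsection{Diagonal systems}

Here are the two results that we quote.

\begin{proposition}[Birch \cite{Birch-p-adic}]\label{prop:p-adic}
For finite extensions of $\Q_p$, the number $\phi_k$ is bounded in terms of $k$
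alone.
\end{proposition}

Given $u$ forms, call a point \emph{singular} if their Jacobian matrix has rank
less than $u$ there, whether or not the point is a zero of the forms.

\begin{proposition}[Skinner \cite{Skinner}]\label{prop:Skinner}
Consider $u$ forms of degree $d\ge2$ over $K$. Suppose that the variety of
singular points has codimension greater than $u(u+1)(d-1)2^{d-1}$ in affine
space, and that the forms have a nonsingular common zero over every completion
$K_v$. Then they have a solution over $K$.
\end{proposition}

This is also covered by Frei and Madritsch \cite{FM}, who repair Skinner's
treatment of the singular integral. For diagonal systems the hypotheses can be
checked using disjoint spanning subfamilies of the coefficient vectors, a device
familiar from the work of Davenport and Lewis \cite{DL}.

\begin{lemma}\label{lem:diagonal}
For $d\ge2$ and $D\ge1$ there is $L=\poly(D)$ with the following property. Let
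$U$ be a $K$-vector space with $1\le\dim U\le D$, and let $(b_j)$ be a finite
family in $U$ which
\begin{enumerate}
\item contains $L$ disjoint subfamilies, each spanning $U$, and
\item positively spans $U_v$ for every real place $v$.
\end{enumerate}
Then the system $\sum_jx_j^db_j=0$ has a solution over $K$.
\end{lemma}

\begin{proof}
By propositions \ref{prop:LS} and \ref{prop:p-adic} there is $L_0=\poly(D)$ such
that any $D$ forms of degree $d$ in $L_0$ variables over a $p$-adic field, or
over $\C$, have a solution. Take $L=DL_0+D(D+1)d2^d$. We verify the hypotheses
of proposition \ref{prop:Skinner}.

The columns of the Jacobian matrix are $dx_j^{d-1}b_j$. So $x$ is nonsingular
exactly when the subspace $U(x)\subset U$ spanned by $\{b_j:x_j\ne0\}$ is all of
$U$. A singular point must have a zero coordinate in each of the $L$
subfamilies. Hence the singular points have codimension at least $L$.

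If $v$ is real, write $-\sum b_j=\sum c_jb_j$ in $U_v$ with $c_j\ge0$. Then
$x_j=(1+c_j)^{1/d}$ defines a nonsingular zero.

If $v$ is not real, start with the zero $x=0$. As long as $U(x)\ne U$, take
$L_0$ subfamilies not used so far, and pick from each a vector outside $U(x)$.
The system has a solution $y$ over $K_v$ supported on these $L_0$ indices. Since
$x$ and $y$ have disjoint supports, $x+y$ is a zero with
$U(x+y)\supsetneq U(x)$. Replace $x$ by $x+y$. After at most $D$ steps we have a
nonsingular zero.
\end{proof}

In particular we recover Peck's theorem \cite{Peck}, in a uniform version.

\begin{corollary}\label{cor:imaginary}
For totally imaginary number fields, $\phi_k$ is bounded in terms of $k$ alone.
\end{corollary}

\begin{proof}
We may assume $k\ge2$. A diagonal form with a zero coefficient has a solution.
For the other diagonal forms use lemma \ref{lem:diagonal} with $d=k$, $D=1$ and
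$U=K$.
\end{proof}

\subsection{Convexity and approximation}

Two facts will let us arrange condition (2) of lemma \ref{lem:diagonal}. The
first comes from the cone version of B\'ar\'any's theorem \cite{Barany}, and we
recall his argument.

\begin{lemma}\label{lem:colour}
Let $r\ge2u^2$. If each of $S_1,\ldots,S_r\subset\R^u$ positively spans $\R^u$,
then there are $b_i\in S_i$ such that $b_1,\ldots,b_r$ positively span $\R^u$.
\end{lemma}

\begin{proof}
We may assume that the $S_i$ are finite. It suffices to write any given
$w\in\R^u$ as $\sum_{i=1}^uc_ib_i$ with $b_i\in S_i$ and $c_i\ge0$. Indeed, we
can then spend $u$ of the sets on each of the $2u$ vectors
$\pm e_1,\ldots,\pm e_u$.

Among all such sums choose $z=\sum c_ib_i$ nearest to $w$, and suppose that
$y=w-z\ne0$. By minimality, $y\cdot b_i=0$ whenever $c_i>0$. Carath\'eodory's
theorem for cones, applied in the hyperplane $y^\perp$, lets us assume that some
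$c_k$ is zero. Replace $b_k$ by an element of $S_k$ with $y\cdot b_k>0$. For
small $\varepsilon>0$ the sum $z+\varepsilon b_k$ is nearer to $w$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:Cayley}
If $K$ has a real place, then $\SO_m(K)$ is dense in
$\prod_{v\text{ real}}\SO_m(K_v)$.
\end{lemma}

\begin{proof}
The Cayley transform $X\mapsto(1-X)(1+X)^{-1}$ is a continuous map from the real
skew-symmetric matrices to $\SO_m(\R)$. Its image consists of the rotations
without eigenvalue $-1$, and so is dense. It sends matrices over $K$ to matrices
over $K$, and $K$ is dense in $\prod_{v\text{ real}}K_v$.
\end{proof}

\section{Proof of theorem \ref{thm:average}}

Let $E$ be the space of $s$-tuples of forms of degree $d$ on $K^m$, modulo the
tuples of round forms. Its dimension is at most $D=sm^d$, and $\SO_m(K)$ acts on
it by substitution. Regarding the $q_j$ as elements of $E$, we have to solve
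\begin{equation}\label{eq:average}
\sum_{j=1}^\ell a_j^d\,(q_j\circ g_j)=0\quad\text{in }E
\end{equation}
with the $a_j$ not all zero. This is trivial if some $q_j$ is zero in $E$. If
$K$ is totally imaginary, take every $g_j=1$ and use proposition \ref{prop:LS}
and corollary \ref{cor:imaginary}. So assume that all $q_j$ are nonzero and that
$K$ has a real place. Let $L=\poly(D)$ be given by lemma \ref{lem:diagonal}, put
$r=2D^2L$, and suppose that $\ell\ge D^2r$.

\subsection{Orbits with a common span}

For $i=1,\ldots,Dr$ in turn, define $U_i\subset E$ and
$I_i\subset\{1,\ldots,\ell\}$ as follows. Let $U_i$ be the span of the
$\SO_m(K)$-orbits of the $q_j$ with $j\notin I_1\cup\ldots\cup I_{i-1}$. Among
these indices choose a set $I_i$ of size at most $D$ such that
\[
S_i=\{q_j\circ g:\ j\in I_i,\ g\in\SO_m(K)\}
\]
already spans $U_i$. Since $\ell\ge D^2r$ the indices do not run out, and
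$U_1\supset\ldots\supset U_{Dr}\ne0$. This chain has at most $D$ distinct
members, so one of them, say $U$, occurs at least $r$ times. Keep $r$ values of
$i$ with $U_i=U$ and discard the others.

Let $v$ be a real place. By lemma \ref{lem:Cayley} and continuity,
$q_j\circ g\in U_v$ for all $j\in I_i$ and $g\in\SO_m(K_v)$. We claim that
\emph{each $S_i$ positively spans $U_v$}. Let $\lambda$ be a linear functional
on $U_v$ which is nonnegative on $S_i$, and let $j\in I_i$. The continuous
function $g\mapsto\lambda(q_j\circ g)$ is nonnegative on $\SO_m(K_v)$, again by
lemma \ref{lem:Cayley}. The Haar average of a real form over $\SO_m(\R)$ is
constant on the unit sphere, since $m\ge2$, and is therefore round. Thus
$\int q_j\circ g\,dg=0$ in $E_v$. Our function has integral zero, so it vanishes
identically. Hence $\lambda$ vanishes on the spanning set $S_i$, and
$\lambda=0$. The claim follows.

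\subsection{Choosing the rotations}

Divide the $r$ sets $I_i$ into $L$ batches of $2D^2$ sets each, and let $J$ be
the union of one batch. For a real place $v$, put
\[
\Omega_v=\{(g_j)\in\SO_m(K_v)^J:\ (q_j\circ g_j)_{j\in J}
\text{ positively spans }U_v\}.
\]
This set is open. It is also nonempty: by the claim, lemma \ref{lem:colour}
selects one element $q_j\circ g_j$ from each $S_i$ in the batch, the selected
indices $j$ are distinct because the $I_i$ are disjoint, and the other $g_j$ may
be arbitrary. By lemma \ref{lem:Cayley}, some $(g_j)\in\SO_m(K)^J$ lies in
$\Omega_v$ for all real $v$ at once. The vectors $b_j=q_j\circ g_j\in U$ with
$j\in J$ then positively span $U_v$ at every real place. As there is at least
one such place, they also span $U$.

Do this for each of the $L$ batches. The resulting family $(b_j)$ satisfies both
conditions of lemma \ref{lem:diagonal}, so $\sum a_j^db_j=0$ for some $a_j\in K$
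which are not all zero. Setting $a_j=0$ and $g_j=1$ for the remaining indices
gives \eqref{eq:average}. \qed

\section{Proof of theorem \ref{thm:round}}

We argue by induction on $d$. For $d=1$ it suffices that $n\ge s+m$. Let
$d\ge2$, and assume that the theorem holds for degrees at most $d-1$ whenever
$n\ge R(s,m)$, where $R(s,m)=\poly(s,m)$.

\subsection*{Proof sketch}
Suppose that $d=5$ and that the variables are split into blocks
$x_1,\ldots,x_\ell$. Consider a mixed term $h(x_1,x_2,x_3)$ of multi-degree
$(2,1,2)$. We pass through the blocks from left to right, shrinking each to a
subspace. When we reach the third block, the first two are already small, so $h$
has few coefficients as a polynomial in them. These coefficients are quadratic
forms in $x_3$. They may be definite, but we can make them round, and then
$h=|x_3|^2h'(x_1,x_2)$. A second pass kills $h'$, which is linear in $x_2$. Each
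pass treats all the mixed terms together, so the number of passes is bounded in
terms of $d$, however large $\ell$ is. This is why the bounds are polynomial.

\subsection{The mixed terms}

We say that a multi-homogeneous form on $V_1\times\ldots\times V_\ell$
\emph{involves} the block $V_j$ if its degree in that block is positive.

\begin{lemma}\label{lem:mixed}
For $1\le k\le d$ and $m\ge2$ there is $n_k(s,\ell,m)=\poly(s,\ell,m)$ with the
following property. Let $V_1,\ldots,V_\ell$ be $K$-vector spaces of dimension at
least $n_k(s,\ell,m)$. Let $h_1,\ldots,h_s$ be multi-homogeneous forms on
$V_1\times\ldots\times V_\ell$ of total degrees at most $d$, each involving at
most $k$ blocks and having degree at most $d-1$ in every block. Then there are
injective linear maps $\iota_j:K^m\to V_j$ such that every
$h_i(\iota_1z_1,\ldots,\iota_\ell z_\ell)$ is a polynomial in
$|z_1|^2,\ldots,|z_\ell|^2$.
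\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$, take $n_1=R(s,m)$ and apply the theorem for
degree $d-1$ to each block separately. For $k\ge2$, put
\[
M=n_{k-1}(2s,\ell,m),\qquad n_k(s,\ell,m)=R\big(s(\ell M)^d,M\big).
\]
This recursion has at most $d$ steps, so $n_k$ is polynomially bounded.

We choose injective linear maps $\alpha_j:K^M\to V_j$ for $j=1,\ldots,\ell$ in
turn. Suppose that $\alpha_1,\ldots,\alpha_{j-1}$ have been chosen. Let $h$ be
one of our forms for which $V_j$ is the last block involved, and let $e\le d-1$
be its degree in that block. Expand
\[
h(\alpha_1y_1,\ldots,\alpha_{j-1}y_{j-1},x_j)
\]
as a polynomial in the coordinates of $y_1,\ldots,y_{j-1}\in K^M$. There are at
most $(\ell M)^d$ coefficients, and each is a form of degree $e$ in
$x_j\in V_j$. As $h$ varies we obtain at most $s(\ell M)^d$ forms on $V_j$. By
the theorem for degree $d-1$, we can choose $\alpha_j$ to make all of them
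round. Then $h(\alpha_1y_1,\ldots,\alpha_jy_j)$ is zero if $e$ is odd, while for
even $e$ we have
\[
h(\alpha_1y_1,\ldots,\alpha_jy_j)=|y_j|^e\cdot h'(y_1,\ldots,y_{j-1}).
\]
Both factors on the right are multi-homogeneous, obey the degree restrictions in
the lemma, and involve at most $k-1$ blocks.

Once all the $\alpha_j$ are chosen, collect the nonconstant factors that arose.
They are at most $2s$ forms on $(K^M)^\ell$. The case $k-1$ gives injective
linear maps $\beta_j:K^m\to K^M$ which turn each of them into a polynomial in
$|z_1|^2,\ldots,|z_\ell|^2$. Take $\iota_j=\alpha_j\beta_j$.
\end{proof}

\subsection{The inductive step}

Let $\ell=\poly(s,m)$ be as in theorem \ref{thm:average}, and suppose that
\[
n\ge\ell\cdot n_d(s\ell^d,\ell,m)=\poly(s,m).
\]
Write $K^n=V_1\oplus\ldots\oplus V_\ell$ with
$\dim V_j\ge n_d(s\ell^d,\ell,m)$. For $x_j\in V_j$, each
$f_i(x_1+\ldots+x_\ell)$ is a sum of at most $\ell^d$ multi-homogeneous terms,
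and each term involves at most $d$ blocks. The only terms of degree $d$ in a
single block are the $f_i(x_j)$ with $\deg f_i=d$. Apply lemma \ref{lem:mixed},
with $k=d$, to all the other terms. We get injective linear maps
$\iota_j:K^m\to V_j$ and polynomials $P_i$ with
\[
f_i(\iota_1z_1+\ldots+\iota_\ell z_\ell)
=\sum_{j=1}^\ell q_{ij}(z_j)+P_i(|z_1|^2,\ldots,|z_\ell|^2),
\]
where $q_{ij}=f_i\circ\iota_j$ if $\deg f_i=d$ and $q_{ij}=0$ otherwise.

Let $a_j$ and $g_j$ be given by theorem \ref{thm:average} for the tuples
$q_j=(q_{1j},\ldots,q_{sj})$, and define
\[
\iota:K^m\to K^n,\qquad\iota(t)=\sum_{j=1}^\ell\iota_j(a_jg_jt).
\]
This map is injective, because some $a_j$ is nonzero and the sum of the $V_j$ is
direct. Since $|a_jg_jt|^2=a_j^2|t|^2$, we have
\[
f_i(\iota(t))=\sum_{j=1}^\ell q_{ij}(a_jg_jt)
+P_i(a_1^2|t|^2,\ldots,a_\ell^2|t|^2).
\]
The sum over $j$ is round by the choice of the $a_j$ and $g_j$, and the last
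term is also a polynomial in $|t|^2$. So every $f_i\circ\iota$ is round. This
proves theorem \ref{thm:round}, and with it theorem \ref{thm:num}. \qed

\begin{thebibliography}{99}

\bibitem{Barany} I. B\'ar\'any, \emph{A generalization of Carath\'eodory's
theorem}, Discrete Math. \textbf{40} (1982), 141--152.

\bibitem{Birch-odd} B. J. Birch, \emph{Homogeneous forms of odd degree in a
large number of variables}, Mathematika \textbf{4} (1957), 102--105.

\bibitem{Birch-p-adic} B. J. Birch, \emph{Diagonal equations over $p$-adic
fields}, Acta Arith. \textbf{9} (1964), 291--300.

\bibitem{Brauer} R. Brauer, \emph{A note on systems of homogeneous algebraic
equations}, Bull. Amer. Math. Soc. \textbf{51} (1945), 749--755.

\bibitem{DL} H. Davenport and D. J. Lewis, \emph{Simultaneous equations of
additive type}, Philos. Trans. Roy. Soc. London Ser. A \textbf{264} (1969),
557--595.

\bibitem{Dietmann} R. Dietmann, \emph{On the $h$-invariant of cubic forms, and
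systems of cubic forms}, Q. J. Math. \textbf{68} (2017), 485--501.

\bibitem{DW} R. Dietmann and T. D. Wooley, \emph{Systems of cubic forms:
semistability, minimal models and local solubility}, arXiv:2612.43720.

\bibitem{DK} V. L. Dol'nikov and R. N. Karasev, \emph{Dvoretzky type theorems
for multivariate polynomials and sections of convex bodies}, Geom. Funct. Anal.
\textbf{21} (2011), 301--318.

\bibitem{FM} C. Frei and M. Madritsch, \emph{Forms of differing degrees over
number fields}, Mathematika \textbf{63} (2017), 92--123.

\bibitem{KLP} D. Kazhdan, A. Lampert and A. Polishchuk, \emph{Schmidt rank and
singularities}, Ukrainian Math. J. \textbf{75} (2024), 1420--1442.

\bibitem{L-small} A. Lampert, \emph{Small ideals in polynomial rings and
applications}, arXiv:2309.16847.

\bibitem{L-density} A. Lampert, \emph{Density of solutions for systems of
forms}, arXiv:2507.11514.

\bibitem{LSZ} A. Lampert, A. Snowden and T. Ziegler, \emph{Polynomial bounds for
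Birch's theorem}, arXiv:2512.00697.

\bibitem{LS} D. B. Leep and W. M. Schmidt, \emph{Systems of homogeneous
equations}, Invent. Math. \textbf{71} (1983), 539--549.

\bibitem{Milman} V. D. Milman, \emph{A few observations on the connections
between local theory and some other fields}, Geometric aspects of functional
analysis (1986/87), Lecture Notes in Math. 1317, Springer, 1988, 283--289.

\bibitem{Peck} L. G. Peck, \emph{Diophantine equations in algebraic number
fields}, Amer. J. Math. \textbf{71} (1949), 387--402.

\bibitem{Sarkaria} K. S. Sarkaria, \emph{Tverberg's theorem via number fields},
Israel J. Math. \textbf{79} (1992), 317--320.

\bibitem{Schmidt} W. M. Schmidt, \emph{On cubic polynomials. IV. Systems of
rational equations}, Monatsh. Math. \textbf{93} (1982), 329--348.

\bibitem{Skinner} C. M. Skinner, \emph{Forms over number fields and weak
approximation}, Compositio Math. \textbf{106} (1997), 11--29.

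\bibitem{Wooley-explicit} T. D. Wooley, \emph{An explicit version of Birch's
theorem}, Acta Arith. \textbf{85} (1998), 79--96.

\bibitem{Wooley-local} T. D. Wooley, \emph{On the local solubility of
Diophantine systems}, Compositio Math. \textbf{111} (1998), 149--165.

\end{thebibliography}

\end{document}
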